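\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Good complexifications, hyperbolic groups and torsion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro asked whether a closed manifold with a good complexification carries a metric of nonnegative curvature. By the Cheeger--Gromoll theorem, this predicts that its fundamental group is virtually abelian. We prove this prediction for all hyperbolic groups and all torsion groups, with no assumption of linearity or residual finiteness. More generally, the fundamental group has no infinite torsion quotient, and its homomorphisms to hyperbolic groups have virtually cyclic image. These results follow from one finiteness theorem: killing any positive power of the meridians at infinity leaves a finite group. The prediction for arbitrary groups is not settled here.
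\end{abstract}
\maketitle

\section{Introduction}

\subsection{Totaro's question}
A \emph{good complexification} of a closed connected manifold $M$ is a smooth affine real variety $U$ such that $U(\bR)$ is diffeomorphic to $M$ and the inclusion $U(\bR)\to U(\bC)$ is a homotopy equivalence. The quadric $\sum x_i^2=1$ and the complexification of a compact Lie group are examples. In \cite{Tot}, Totaro constructed good complexifications for all the nonnegatively curved manifolds then known, and asked whether a manifold with a good complexification must have a metric of nonnegative sectional curvature. In view of the Cheeger--Gromoll theorem \cite{CG}, this contains the following problem.

\begin{question}\label{q}
Let $M$ be a closed manifold with a good complexification. Is $\pi_1(M)$ virtually abelian?
\end{question}

The first topological restriction is due to Kulkarni \cite{Kul}, who proved that $\chi(M)\geq0$. Totaro showed that the odd Betti numbers vanish if $\chi(M)>0$, and that the Pontryagin numbers vanish if $\chi(M)=0$. Biswas and Mj \cite{BM} answered Totaro's question in dimension three. Biswas, Mj and Parameswaran \cite{BMP} then studied fundamental groups in all dimensions. They showed that a finite cover of $M$ fibers over a torus, with a fiber that has a good complexification and vanishing virtual first Betti number. This rules out, for example, non-elementary \emph{cubulated} hyperbolic groups, whose virtual first Betti number is infinite.

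\subsection{Main theorems}
Let $X$ be a smooth projective real compactification of $U$ whose boundary is, over $\bC$, a simple normal crossing divisor $D=\sum_{i=1}^rD_i$. Let $\gamma_i\in\pi_1(U(\bC))$ be a meridian of $D_i$; it is well defined up to conjugacy. Our first result needs less than a good complexification.

\begin{thmx}\label{A}
Let $U$ be a smooth, geometrically connected, quasi-projective real variety. Assume that complex conjugation on $U(\bC)$ is homotopic to the identity. Then for every integer $m\geq1$ the group
\[
\pi_1(U(\bC))/\langle\!\langle\gamma_1^m,\dots,\gamma_r^m\rangle\!\rangle
\]
is finite. This applies in particular to every good complexification.
\end{thmx}

From Theorem \ref{A} we deduce restrictions that no longer refer to the compactification.

\begin{thmx}\label{B}
Let $M$ be a closed manifold with a good complexification, and let $\Gamma'$ be a subgroup of finite index in $\pi_1(M)$.
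\begin{enumerate}
\item[(i)] Every homomorphism from $\Gamma'$ to a torsion group has finite image.
\item[(ii)] Every homomorphism from $\Gamma'$ to a hyperbolic group has virtually cyclic image.
\item[(iii)] Let $G$ be a finitely generated group which is hyperbolic relative to residually finite subgroups $P_1,\dots,P_s$. Then the image of every homomorphism $\Gamma'\to G$ is virtually cyclic or is conjugate into some $P_j$.
\end{enumerate}
\end{thmx}

\begin{corx}\label{C}
Question \ref{q} has a positive answer when $\pi_1(M)$ is a torsion group, a subgroup of a hyperbolic group, or hyperbolic relative to finitely many proper residually finite subgroups. In the first case $\pi_1(M)$ is finite, and in the other two it is virtually cyclic.
\end{corx}

For instance, a continuous map from such a manifold $M$ to a closed negatively curved manifold of any dimension has virtually cyclic image on fundamental groups.

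\subsection{Comparison with \cite{BMP} and scope}
The restrictions in \cite{BMP} are detected by the first Betti numbers of finite covers. They therefore do not exclude hyperbolic groups with property (T), or infinite torsion groups. Our proof works on an infinite cover and uses no finite quotients.

It compares an existence statement with a vanishing statement. If the group in Theorem \ref{A} were infinite, a root orbifold of $(X,D)$ would carry a nonzero holomorphic form of positive degree with values in a flat Hilbert bundle. This step is not new. For groups without property (T) it goes back to Mok \cite{Mok} and Korevaar--Schoen \cite{KS}. For the remaining groups it rests on the spectral theorem of the recent preprint \cite{OAI}, stated below as Theorem \ref{spec}, which is used there to produce Hilbert-valued holomorphic tensors.

What we add is that no such form exists when conjugation is homotopic to the identity (Proposition \ref{vanish}). With constant coefficients, the use of conjugation to restrict Hodge types is part of the method of Kulkarni and Totaro. Here the coefficients are infinite-dimensional, and the homotopy exists only on the open part, where we have no control of its growth. We get around both difficulties by restricting to a subvariety on which the form has top degree.

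We do not answer Question \ref{q} in general. Theorem \ref{A} does not exclude an infinite group all of whose proper quotients are finite, if the meridians have infinite order in it.

\subsection*{Convention and notation}
We write $U$ and $X$ also for the complex manifolds $U(\bC)$ and $X(\bC)$. Their dimension is $n$, complex conjugation is $\sigma$, and $\Gamma:=\pi_1(U)$. Hilbert spaces are complex and need not be separable. For forms $a,b$ with values in a flat Hilbert bundle, $\{a,b\}$ is the scalar form obtained from the wedge product and the inner product; it is conjugate-linear in $b$. Finite groups count as virtually cyclic.

\section{Technical preliminaries}

\subsection{Root orbifolds}\label{s:root}
Fix $m\geq1$. Near a point of $X$, take coordinates $(z_1,\dots,z_n)$ in which $D=(z_1\cdots z_\ell=0)$. The associated \emph{root chart} is
\[
(w_1,\dots,w_n)\longmapsto(w_1^m,\dots,w_\ell^m,w_{\ell+1},\dots,w_n).
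\]
Changes of such coordinates lift locally to the root charts, since holomorphic units have local $m$-th roots. These charts define a compact complex orbifold $\cX$, with
\[
\pi_1^{\rm orb}(\cX)=\Lambda:=\Gamma/\langle\!\langle\gamma_1^m,\dots,\gamma_r^m\rangle\!\rangle.
\]
The orbifold $\cX$ is K\"ahler. Indeed, let $\omega_X$ be a K\"ahler form on $X$, and let $s_i$ be the canonical section of $\mathcal O_X(D_i)$, with a smooth hermitian metric. Then
\[
\omega:=\omega_X+\varepsilon\sum_i\sqrt{-1}\,\partial\db|s_i|^{2/m}
\]
is smooth and positive in the root charts for small $\varepsilon>0$. We denote by $\cY\to\cX$ the universal orbifold covering. The group $\Lambda$ is finitely generated, and acts on $\cY$ properly and cocompactly.

\subsection{Flat Hilbert bundles}
A unitary representation $\pi$ of $\Lambda$ on a Hilbert space $H$ defines a flat Hilbert bundle $\cH$ on $\cX$. Forms with values in $\cH$ are the $\pi$-equivariant $H$-valued forms on $\cY$. In a root chart, $\partial$, $\db$ and the Dolbeault Laplacian $\Delta$ are the scalar operators tensored with the identity of $H$. Hence the K\"ahler identities hold. So do the local elliptic and Sobolev estimates, as one sees by summing the squares of the scalar estimates over an orthonormal basis of $H$.

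\begin{lem}\label{closed}
Every holomorphic $p$-form $\alpha$ on $\cX$ with values in $\cH$ is closed.
\end{lem}

\begin{proof}
We may assume $p<n$. We have $d\alpha=\partial\alpha$, and Stokes' theorem gives $\int_{\cX}\{\partial\alpha,\partial\alpha\}\wedge\omega^{n-p-1}=0$. As $\partial\alpha$ has type $(p+1,0)$, this integral is a nonzero multiple of $\|\partial\alpha\|^2$.
\end{proof}

\begin{lem}\label{ultra}
Let $(u_k)_{k\geq1}$ be smooth $(p,0)$-forms on $\cX$ with values in $\cH$ such that
\begin{equation}\label{eq:low}
\|u_k\|=1,\qquad\|\Delta^ju_k\|\leq k^{-j}\quad\text{for all }j\geq1.
\end{equation}
Then $\cX$ carries a nonzero holomorphic $p$-form with values in the flat bundle defined by an ultrapower of $\pi$.
\end{lem}

\begin{proof}
By the elliptic and Sobolev estimates, the sequence $(u_k)$ is bounded in $C^l$ for every $l$. Moreover $\|\db u_k\|^2=\langle\Delta u_k,u_k\rangle\leq1/k$. Together with the $C^2$ bound, this shows that $\db u_k\to0$ uniformly.

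Fix a nonprincipal ultrafilter, and let $H'$ be the corresponding Hilbert ultrapower of $H$. View the $u_k$ as forms on $\cY$. In each chart, let $\alpha(y)$ be the class of the bounded sequence $(u_k(y))_k$. This defines an equivariant $H'$-valued form. By Taylor's formula and the uniform bounds, $\alpha$ is smooth and its derivatives are the classes of the derivatives of the $u_k$. Thus $\db\alpha=0$. Finally, the functions $|u_k|^2$ on the compact space $\cX$ are uniformly bounded and equicontinuous. They therefore converge uniformly to $|\alpha|^2$ along the ultrafilter, and $\|\alpha\|=1$.
\end{proof}

The main analytic input is the following theorem.

\begin{thm}[{\cite[\S3]{OAI}}]\label{spec}
Let $\mathcal Z$ be a connected compact K\"ahler orbifold of dimension $n$, and let $\widetilde{\mathcal Z}\to\mathcal Z$ be a connected normal orbifold covering with infinite deck group. Then for some $p\in\{0,\dots,n\}$, zero belongs to the spectrum of the $L^2$ Dolbeault Laplacian on scalar $(p,0)$-forms on $\widetilde{\mathcal Z}$, for the lifted metric.
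\end{thm}

\subsection{Forms vanishing on a divisor}
We need a standard fact of de Rham theory, with Hilbert coefficients.

\begin{lem}\label{support}
Let $W$ be a compact complex manifold, $E\subset W$ a simple normal crossing divisor, and $\cH$ a flat Hilbert bundle on $W$. Let $a$ be a smooth closed $\cH$-valued form whose pullback to every component of $E$ is zero. Then $a=a_c+d\zeta$, where $\zeta$ is smooth on $W$, and $a_c$ is smooth, closed and compactly supported in $W\setminus E$.
\end{lem}

\begin{proof}
Let $\cA_E^\bullet$ be the complex of sheaves of smooth $\cH$-valued forms whose pullback to every component of $E$ is zero. Let $\cA_0^\bullet\subset\cA_E^\bullet$ be the subcomplex of forms vanishing near $E$. The two complexes agree outside $E$.

Let $x\in E$. The stalk of $\cA_0^\bullet$ at $x$ is zero. Choose coordinates centered at $x$ in which $E$ is a union of coordinate hyperplanes. The radial contraction preserves these hyperplanes, so the homotopy operator of the Poincar\'e lemma preserves $\cA_{E,x}^\bullet$. Also, a flat section which vanishes at $x$ is zero. Hence $\cA_{E,x}^\bullet$ is exact.

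The inclusion is therefore a quasi-isomorphism of bounded complexes of fine sheaves. It induces an isomorphism on the cohomology of global sections, which proves the lemma.
\end{proof}

\subsection{Relatively hyperbolic groups}
Let $G$ be a finitely generated group which is hyperbolic relative to a finite family $\mathcal P$ of subgroups. An element of $G$ is \emph{loxodromic} if it has infinite order and is not conjugate into a member of $\mathcal P$. We use three known results.

\begin{thm}\label{rh}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] {\rm\cite{Tuk,Bow}} An infinite subgroup of $G$ which is not conjugate into a member of $\mathcal P$ contains a loxodromic element.
\item[(ii)] {\rm\cite{Os1}} A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, and $G$ is hyperbolic relative to $\mathcal P\cup\{E(g)\}$.
\item[(iii)] {\rm\cite[Theorem 1.1]{Os2}} There is a finite set $F\subset G\setminus\{1\}$ with the following property. Choose normal subgroups $N_P\lhd P$, for $P\in\mathcal P$, which are disjoint from $F$. Then each natural map $P/N_P\to G/\langle\!\langle\bigcup_{Q\in\mathcal P}N_Q\rangle\!\rangle$ is injective.
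\end{enumerate}
\end{thm}

\section{Holomorphic forms on the root orbifold}
We keep the notation of \S\ref{s:root}. Theorem \ref{A} will follow from Propositions \ref{exist} and \ref{vanish}.

\subsection{Existence}
The real structure plays no role in this subsection.

\begin{prop}\label{exist}
If $\Lambda$ is infinite, then for some $p\geq1$ there is a nonzero holomorphic $p$-form on $\cX$ with values in a flat Hilbert bundle.
\end{prop}

\begin{proof}
\emph{Case 1: $\Lambda$ has property {\rm(T)}.} Let $\cH$ be the bundle defined by the regular representation $\ell^2(\Lambda)$. The $L^2$ forms on $\cX$ with values in $\cH$ are identified with the scalar $L^2$ forms on $\cY$, compatibly with the Laplacians.

Take $p$ as in Theorem \ref{spec}. For each $k$, choose a unit $(p,0)$-form $u_k$ in the spectral subspace of $\Delta$ for $[0,1/k]$. These forms are smooth and satisfy \eqref{eq:low}. Lemma \ref{ultra} gives a nonzero holomorphic $p$-form $\alpha$.

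Suppose that $p=0$. By Lemma \ref{closed}, $\alpha$ is then a nonzero invariant vector in an ultrapower of $\ell^2(\Lambda)$. So $\ell^2(\Lambda)$ has almost invariant vectors, and by property (T) it has a nonzero invariant vector. This is impossible because $\Lambda$ is infinite. Hence $p\geq1$.

\smallskip
\emph{Case 2: $\Lambda$ does not have property {\rm(T)}.} We follow the idea of \cite{Mok,KS}. Let $\pi$ be a unitary representation with no nonzero invariant vector, but with a sequence $(v_i)$ of almost invariant unit vectors. Let $\cH$ be its flat bundle. Choose a smooth compactly supported function $\chi\geq0$ on $\cY$ such that $\sum_{g\in\Lambda}\chi(g^{-1}y)=1$, and set
\[
e_i(y):=\sum_{g\in\Lambda}\chi(g^{-1}y)\,\pi(g)v_i.
\]
These are sections of $\cH$. On a compact subset of $\cY$ only finitely many terms occur, so $e_i-v_i\to0$ there in $C^1$. Thus $\|e_i\|^2\to{\rm vol}(\cX)$ and $\|de_i\|\to0$. It follows that zero is in the spectrum of $\Delta$ on sections of $\cH$. It is not an eigenvalue, by Lemma \ref{closed} and the choice of $\pi$.

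We can therefore choose a nonzero section $f_k$ in the spectral subspace for $(0,1/k]$. It is smooth, and the K\"ahler identities give $\|\partial f_k\|^2=\langle\Delta f_k,f_k\rangle>0$. They also give
\[
\|\Delta^j\partial f_k\|^2=\langle\Delta^{2j+1}f_k,f_k\rangle\leq k^{-2j}\|\partial f_k\|^2.
\]
Lemma \ref{ultra}, applied to $u_k=\partial f_k/\|\partial f_k\|$, yields a nonzero holomorphic $1$-form.
\end{proof}

\subsection{Vanishing}

\begin{prop}\label{vanish}
Assume that $\sigma:U\to U$ is homotopic to the identity. Then for $p\geq1$, every holomorphic $p$-form on $\cX$ with values in a flat Hilbert bundle $\cH$ is zero.
\end{prop}

\begin{proof}
Suppose that $\alpha\neq0$ is such a form. It is closed by Lemma \ref{closed}.

\smallskip
\emph{Step 1: $\alpha$ is cohomologous on $U$ to a $(0,p)$-form which extends to $\cX$.} Choose a smooth homotopy $h:U\times[0,1]\to U$ from the identity to $\sigma$. Parallel transport along $[0,1]$ identifies $h^*\cH$ with the pullback of $\cH|_U$ by the first projection. In particular it gives a flat unitary isomorphism $\Phi:\sigma^*(\cH|_U)\to\cH|_U$. Set $\beta:=\Phi(\sigma^*\alpha)$. Since $\sigma$ is antiholomorphic, $\beta$ has type $(0,p)$. The homotopy formula gives
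\begin{equation}\label{eq:exact}
\alpha-\beta=d\eta\quad\text{on }U,
\end{equation}
for a smooth $\cH$-valued form $\eta$ on $U$.

We claim that $\beta$ extends smoothly to $\cX$. The involution $\sigma$ extends to $X$ and preserves $D$. If $(z_i)$ are coordinates as in \S\ref{s:root} near $\sigma(x)$, then $(\bar z_i\circ\sigma)$ are such coordinates near $x$. In the corresponding root charts, $\sigma$ lifts to $w\mapsto\bar w$. Trivialize $\cH$ flatly on both charts. Then $\Phi$ is a locally constant unitary operator on the complement of the divisor. This complement is connected, so $\Phi$ is constant. The claim follows.

\smallskip
\emph{Step 2: reduction to top degree.} By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite surjective morphism $f:X'\to X$, with $X'$ smooth and projective, such that $f^*D_i=mD_i'$ and $D':=\sum D_i'$ has simple normal crossings. A local equation of $D_i$ pulls back to an $m$-th power, so $f$ lifts locally to the root charts. Hence $f^*\cH$ extends to a flat bundle on $X'$, and $f^*\alpha$ and $f^*\beta$ extend to smooth forms on $X'$.

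Choose a point of $X'$, and a complex tangent $p$-plane at this point on which $f^*\alpha$ is nonzero. In a projective embedding of $X'$, there is a linear section of codimension $n-p$ which is transverse at this point and has this tangent plane. The form $f^*\alpha$ is nonzero on all nearby linear sections. By Bertini's theorem, we thus obtain a smooth $p$-dimensional subvariety $W\subset X'$ on which $f^*\alpha$ is nonzero and such that $E:=W\cap D'$ has simple normal crossings. When $p=n$ we take $W=X'$.

We keep the letters $\alpha,\beta,\eta$ for the pullbacks to $W$. The first two are smooth on $W$, and \eqref{eq:exact} holds on $W\setminus E$.

\smallskip
\emph{Step 3: the pairing.} As $\alpha$ is a nonzero $(p,0)$-form on a $p$-dimensional manifold, we have $\int_W\{\alpha,\alpha\}\neq0$. The form $\{\beta,\alpha\}$ has type $(0,2p)$, and it vanishes because $2p>p$. Therefore
\begin{equation}\label{eq:nonzero}
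\int_W\{\alpha-\beta,\alpha\}\neq0.
\end{equation}
On the other hand, the components of $E$ have dimension $p-1$, so $\alpha$ pulls back to zero on each of them. Write $\alpha=\alpha_c+d\zeta$ as in Lemma \ref{support}. The form $\alpha-\beta$ is smooth and closed on $W$. Applying Stokes' theorem on $W$, and then on $W\setminus E$, we get
\[
\int_W\{\alpha-\beta,\alpha\}
=\int_W\{\alpha-\beta,\alpha_c\}
=\int_{W\setminus E}d\{\eta,\alpha_c\}=0,
\]
since $\{\eta,\alpha_c\}$ has compact support in $W\setminus E$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{A}}
Propositions \ref{exist} and \ref{vanish} show that $\Lambda$ is finite.

For the last assertion, let $U$ be a good complexification. Let $\iota:U(\bR)\to U$ be the inclusion, and let $\tau$ be a homotopy inverse of $\iota$. Since $\sigma\circ\iota=\iota$, we have
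\[
\sigma\simeq\sigma\circ\iota\circ\tau=\iota\circ\tau\simeq{\rm id}_U.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{B}}
We identify $\pi_1(M)$ with $\Gamma$, and first transfer Theorem \ref{A} to $\Gamma'$.

\begin{lem}\label{test}
There is a finite set $S\subset\Gamma'$ with the following property. If a homomorphism $\varrho$ from $\Gamma'$ to any group sends every element of $S$ to an element of finite order, then $\varrho$ has finite image.
\end{lem}

\begin{proof}
Choose $e\geq1$ such that every $\gamma_i^e$ lies in the normal core of $\Gamma'$, and choose a finite set $T$ with $\Gamma=\Gamma'T$. Put
\[
S:=\{t\gamma_i^et^{-1}\mid t\in T,\ 1\leq i\leq r\}.
\]
Let $\varrho$ be as in the statement, and let $N\geq1$ be a common multiple of the orders of the elements of $\varrho(S)$. Every $\Gamma$-conjugate of $\gamma_i^{eN}$ is a $\Gamma'$-conjugate of $s^N$ for some $s\in S$. Hence $\ker\varrho$ contains the normal closure in $\Gamma$ of the $\gamma_i^{eN}$. This normal closure has finite index by Theorem \ref{A}.
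\end{proof}

Assertion (i) follows at once from Lemma \ref{test}. Assertion (ii) is the case of (iii) in which the only peripheral subgroup is trivial. To prove (iii), let $\varrho:\Gamma'\to G$ be a homomorphism. Assume that its image $L$ is neither virtually cyclic nor conjugate into any $P_j$.

\smallskip
\emph{Step 1: we enlarge the peripheral structure.} Start from $\{P_1,\dots,P_s\}$, and consider the elements $g\in\varrho(S)$ one at a time. If $g$ is loxodromic for the current family, add $E(g)$ to the family. By Theorem \ref{rh}(ii), $G$ is hyperbolic relative to the resulting family $\mathcal P_1$. Every element of $\varrho(S)$ now has finite order or is conjugate into a member of $\mathcal P_1$. All members of $\mathcal P_1$ are residually finite, since the new ones are virtually cyclic.

By our assumption, $L$ is infinite and is not conjugate into a member of $\mathcal P_1$. By Theorem \ref{rh}(i), it contains an element $h$ which is loxodromic for $\mathcal P_1$. Then $G$ is hyperbolic relative to $\mathcal P_2:=\mathcal P_1\cup\{E(h)\}$.

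\smallskip
\emph{Step 2: we pass to a quotient.} Let $F$ be the finite set given by Theorem \ref{rh}(iii) for $\mathcal P_2$. For each $P\in\mathcal P_1$, residual finiteness provides a normal subgroup $N_P$ of finite index in $P$ which is disjoint from $F$. For $P=E(h)$, take $N_P=\{1\}$. Let $\overline G$ be the corresponding quotient of $G$.

In $\overline G$, every element of $\varrho(S)$ has finite order. By Lemma \ref{test}, the image of $L$ in $\overline G$ is finite. But $E(h)$ embeds in $\overline G$, so the image of $h\in L$ has infinite order. This contradiction proves (iii).\qed

\subsection{Proof of Corollary \ref{C}}
Take $\Gamma'=\pi_1(M)$ in Theorem \ref{B}. In the first case apply (i) to the identity, and in the second apply (ii) to the inclusion. In the third case apply (iii) to the identity, noting that a group is not conjugate into one of its proper subgroups.\qed

\end{document}
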